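# Extended weight semigroups of affine homogeneous spaces of complexity one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avdeev computed the extended weight semigroups and the algebras of highest weight functions of affine spherical homogeneous spaces of non-simple semisimple groups. We solve the same problem for all affine homogeneous spaces of complexity at most one with connected stabilizer. The algebra is always a polynomial ring or a hypersurface defined by one trinomial. We give the weights of its generators, the relation and all multiplicities. We also treat a family of spaces of arbitrary complexity.

## 1. Introduction

Let $G$ be a simply connected semisimple complex group with Borel subgroup $B=TU$, so that $\mathbb C[G/U]=\bigoplus_\lambda V_\lambda$. Let $H\subset G$ be a connected reductive subgroup with derived group $H'$. Put

$$A=A(G,H)=\mathbb C[G/U]^{H'}=\bigoplus A_{\lambda,\chi},\qquad A_{\lambda,\chi}=\{v\in V_\lambda: hv=\chi(h)v\ \ \forall h\in H\}.$$

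The *extended weight semigroup* $\Gamma=\Gamma(G,H)$ consists of the $(\lambda;\chi)\in\Lambda=\mathfrak X(T)\times\mathfrak X(H)$ with $A_{\lambda,\chi}\neq0$. (In [Av1], $\lambda$ is replaced by its dual.) The numbers $\dim A_{\lambda,\chi}$ are the multiplicities in the spaces of sections of homogeneous line bundles on $G/H$. The *complexity* $c=c(G/H)$ is the codimension of a generic $B$-orbit in $G/H$.

**Previous results.** If $c=0$ (the spherical case), then $A$ is a polynomial ring and $\Gamma$ is free. The weights were computed by Krämer [Kr] for simple $G$ and by Avdeev [Av1] for non-simple $G$. Later work on extended weight semigroups [AG, Av2, PP] allows non-reductive $H$ but assumes $c=0$.

The pairs with $c=1$ were classified by Panyushev [Pa2] for simple $G$ and by Arzhantsev and Chuvashova [AC] in general. Their spectra have been determined in two situations:

- Panyushev [Pa2] treats $\mathbb C[G/H]$ for simple $G$.
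- Akhiezer and Panyushev [AP] treat the spaces $(G_1\times H)/H$ with $G_1$ simple.

Timashev [Ti] expresses the multiplicities for $c=1$ through $\Gamma$ and one distinguished weight, once these are known. Factorial algebras with a torus action of complexity one are defined by trinomials [HS], but in general their number is unbounded.

**Main Theorem.** *Let $c(G/H)\le1$.*

*(a) The algebra $A$ is either a polynomial ring $\mathbb C[f_1,\dots,f_N]$ or a hypersurface $\mathbb C[f_1,\dots,f_N]/(M_0+M_1+M_2)$. Here the $f_i$ are homogeneous and the $M_j$ are monomials in disjoint sets of variables.*

*(b) More precisely, $A$ is a tensor product of algebras of spherical pairs and at most one further algebra. The latter is given by Theorem 1 (with size 4), Theorem 2 or Theorem 4, followed by substitutions from Lemma 5. These statements list the relation and the weights $\mu_i$ of the $f_i$, which generate $\Gamma$.*

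*(c) Let $c=1$. In the polynomial case let $M_0,M_1$ be the monomials given by the unique primitive linear relation among the $\mu_i$. Write $M_j=\prod_{i\in I_j}f_i^{l_i}$. If $\mu=\sum n_i\mu_i$ with $n_i\in\mathbb Z$, and $n_i\ge0$ for $i\notin\bigcup I_j$, then*

$$\dim A_\mu=\max\Big\{0,\ 1+\sum_j\min_{i\in I_j}\lfloor n_i/l_i\rfloor\Big\}.$$

*For all other $\mu$ we have $A_\mu=0$.*

To my knowledge the Main Theorem is new. So are the presentations below, outside the situations just listed and classical cases such as $SL_2^r/SL_2$ and $SL_3^3/SL_3$. The known cases are reproved because each takes only a few lines. Completeness of the list relies on published classifications, as specified in §7.

## 2. The presentations

We write $\pi_i,\varphi_i,\psi_i$ for the fundamental weights of the first, second and third factors of $G$, in Bourbaki's numbering. The fundamental weight of a factor $SL_2$ is also written $a$. Subgroups are named up to local isomorphism. A character of $H$ is recorded by its weight on the indicated torus. Throughout, $E=\mathbb C^2$.

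### 2.1. Stars

A *block of size $k$* is one of the following pairs, with $Sp(W)$ or $SL(W)$ embedded diagonally.

- $\mathsf P_k$ ($k\ge1$): $\ Sp(E\oplus W)\times Sp(W)\supset SL(E)\times Sp(W)$, with $\dim W=2k-2$.
- $\mathsf L_k$ ($k\ge2$): $\ SL(E\oplus W)\times SL(W)\supset SL(E)\times SL(W)\times\mathbb C^\times$, with $\dim W=k-1$. The torus lies in the first factor and has weight $k-1$ on $E$ and $-2$ on $W$.

For a block, $\varphi_j$ denotes the highest weight of $\Lambda^jW^*$. Attach to the block two-component vectors $v_1,\dots,v_k$ and scalars $s_i,t_i$ ($1\le i<k$) with the following weights, omitting the characters for $\mathsf P_k$:

$$v_i:(\pi_i+\varphi_{i-1};\,k+1-2i),\qquad s_i:(\pi_i+\varphi_i;\,-2i),\qquad t_i:(\pi_{i+1}+\varphi_{i-1};\,2k-2i).$$

They are realized as minors in §4.

A *star* is a product of blocks in which the copies of $SL(E)$ are replaced by their diagonal. Its size $r$ is the sum of the sizes of its blocks. Number its vectors $v_1,\dots,v_r$ block after block, and renumber the $s_i,t_i$ accordingly.

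**Theorem 1.** *A star of size $r$ has complexity $\max(r-3,0)$. Its algebra $A$ is generated by the $s_i$, the $t_i$ and the brackets $p_{ij}=\det(v_i,v_j)$. Defining relations are the Plücker relations, together with $p_{i,i+1}=s_it_i$ whenever $v_i,v_{i+1}$ lie in the same block.*

For $r=4$, eliminating these $p_{i,i+1}$ leaves the single trinomial $p_{12}p_{34}-p_{13}p_{24}+p_{14}p_{23}$. For $r\le3$, together with Lemma 5, we recover rows 3–5, 7 and 8 of [Av1, Table 1]. Five blocks $\mathsf P_1$ give the cone over $\mathrm{Gr}(2,5)$, so part (a) of the Main Theorem fails for $c=2$.

### 2.2. Pairs built from symmetric spaces

Let $(G_1,K)$ be a symmetric pair from Table 1, with $\mathfrak k=\mathfrak l\oplus\mathfrak k'$ and $\mathfrak l\cong\mathfrak{sl}_2$. Put $G=G_1\times SL_2$. Embed $\mathfrak h=\mathfrak k$ using the inclusion in $\mathfrak g_1$ and the projection to $\mathfrak l$.

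**Table 1**

| No. | $\mathfrak g_1$ | $\mathfrak l\oplus\mathfrak k'$ | $\xi$ | $\eta$ | Free generators |
|---|---|---|---|---|---|
| 1 | $\mathfrak{sl}_3$ | $\mathfrak{so}_3$ | $\pi_1$ | $\pi_2$ | |
| 2 | $\mathfrak{so}_6=D_3$ | $\mathfrak{so}_3\oplus\mathfrak{so}_3$ | $\pi_1$ | $\pi_2+\pi_3$ | |
| 3 | $\mathfrak{so}_n$, $n\ge7$ | $\mathfrak{so}_3\oplus\mathfrak{so}_{n-3}$ | $\pi_1$ | $\pi_2$ | $\varepsilon_1+\varepsilon_2+\varepsilon_3$ |
| 4 | $G_2$ | $\mathfrak{sl}_2^{\rm short}\oplus\mathfrak{sl}_2^{\rm long}$ | $\pi_1$ | $\pi_2$ | |
| 5 | $G_2$ | $\mathfrak{sl}_2^{\rm long}\oplus\mathfrak{sl}_2^{\rm short}$ | $3\pi_1$ | $\pi_2$ | |
| 6 | $\mathfrak{so}_7$ | $\mathfrak{sl}_2\oplus(\mathfrak{sl}_2\oplus\mathfrak{so}_3)$ | $\pi_1+2\pi_3$ | $\pi_2$ | |
| 7 | $\mathfrak{so}_8$ | $\mathfrak{sl}_2\oplus(\mathfrak{sl}_2\oplus\mathfrak{so}_4)$ | $\pi_1+\pi_3+\pi_4$ | $\pi_2$ | |
| 8 | $\mathfrak{so}_n$, $n\ge9$ | $\mathfrak{sl}_2\oplus(\mathfrak{sl}_2\oplus\mathfrak{so}_{n-4})$ | $\pi_1+\pi_3$ | $\pi_2$ | $\varepsilon_1+\dots+\varepsilon_4$ |
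| 9 | $F_4$ | $\mathfrak{sl}_2\oplus\mathfrak{sp}_6$ | $\pi_2$ | $\pi_1$ | $2\pi_3,\ 2\pi_4$ |
| 10 | $E_6$ | $\mathfrak{sl}_2\oplus\mathfrak{sl}_6$ | $\pi_4$ | $\pi_2$ | $\pi_1+\pi_6,\ \pi_3+\pi_5$ |
| 11 | $E_7$ | $\mathfrak{sl}_2\oplus\mathfrak{so}_{12}$ | $\pi_3$ | $\pi_1$ | $\pi_4,\ \pi_6$ |
| 12 | $E_8$ | $\mathfrak{sl}_2\oplus E_7$ | $\pi_7$ | $\pi_8$ | $\pi_1,\ \pi_6$ |

**Theorem 2.** *For these pairs, $A$ is generated by:*

- *elements $x,y,z$ of weights $\xi+2a$, $\eta+2a$, $\xi+\eta+2a$;*
- *an element $q_i$ of weight $2\pi_i$ for each $\pi_i$ occurring in $\xi+\eta$;*
- *one element for each weight in the last column.*

*Writing $q^{\sum c_i\pi_i}=\prod q_i^{c_i}$, the defining relation is*

$$z^2+q^{\xi}y^2+q^{\eta}x^2=0.$$

Let $K'$ be the connected subgroup with Lie algebra $\mathfrak k'$.

**Corollary 3.** *We have $V_\lambda^{K'}\ne0$ if and only if $\lambda\in m\xi+m'\eta+\Gamma(G_1,K)$ for some integers $m,m'\ge0$. Take $m,m'$ maximal. Then the $\mathfrak l$-module $V_\lambda^{K'}$ is the restriction to $\mathfrak{so}_3$ of the simple $\mathfrak{sl}_3$-module with highest weight $(m,m')$.*

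For example, $\mathbb C[E_8/E_7]$ contains exactly the modules with highest weights $i\pi_1+j\pi_6+m\pi_7+m'\pi_8$, with multiplicity $\frac12(m+1)(m'+1)(m+m'+2)$.

### 2.3. The remaining pairs

In Table 2, $[\mu]$ denotes a generator of weight $\mu$. An equation such as $4=2_1+2_{-1}$ gives the restriction to $H$ of the standard module of the first factor, by dimensions, with torus weights as subscripts. In rows 3–8, one simple factor of $H$ also maps onto each remaining factor of $G$.

**Table 2**

| No. | $G\supset H$ | Monomials $M_j$ | Free generators |
|---|---|---|---|
| 1 | $SL_3\supset T$ | $[\pi_1;\varepsilon_i][\pi_2;-\varepsilon_i]$, $i=1,2,3$ | |
| 2 | $SL_2^2\supset$ diagonal $\mathbb C^\times$ | $[\pi_1;1][\varphi_1;-1]$, $\ [\pi_1;-1][\varphi_1;1]$ | |
| 3 | $Sp_4\times SL_2\supset SL_2\times\mathbb C^\times$, $4=2_0+1_1+1_{-1}$ | $[\pi_1;1][\pi_2+a;-1]$, $\ [\pi_1;-1][\pi_2+a;1]$, $\ [\pi_1+a;0][\pi_2;0]$ | |
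| 4 | $Sp_4\times SL_2\supset SL_2\times\mathbb C^\times$, $4=2_1+2_{-1}$ | $[\pi_1+a;1]^2[\pi_2;-2]$, $\ [\pi_1+a;-1]^2[\pi_2;2]$, $\ [2\pi_1;0][\pi_2+2a;0]$ | |
| 5 | $SL_3^3\supset SL_3$ | $[\pi_1+\varphi_2][\varphi_1+\psi_2][\psi_1+\pi_2]$, $\ [\pi_2+\varphi_1][\varphi_2+\psi_1][\psi_2+\pi_1]$, $\ [\pi_1+\varphi_1+\psi_1][\pi_2+\varphi_2+\psi_2]$ | |
| 6 | $G_2\times SL_3\supset SL_3$ | $[\pi_1][\pi_2+\varphi_1+\varphi_2]$, $\ [\pi_1+\varphi_1][\pi_2+\varphi_2]$, $\ [\pi_1+\varphi_2][\pi_2+\varphi_1]$ | |
| 7 | $Spin_7\times G_2\supset G_2$ | $[\pi_1+\varphi_1][\pi_2+\varphi_2][\pi_3]$, $\ [\pi_1+\pi_2+\varphi_2][\pi_3+\varphi_1]$, $\ [\pi_1+\pi_3+\varphi_2][\pi_2+\varphi_1]$ | |
| 8 | $Sp_{2n}\times SL_2\supset Sp_{2n-4}\times SL_2^2$, $n\ge3$ | $[\pi_2]$, $\ [\pi_2]'$ | $\pi_1+a$, $\pi_3+a$, $\pi_1+\pi_3$, $\pi_4$ (if $n\ge4$) |
| 9 | $Sp_{2n}\supset Sp_{2n-4}\times SL_2^2$, $n\ge3$ | $[\pi_2]$, $\ [\pi_2]'$ | $\pi_1+\pi_3$, $\pi_4$ (if $n\ge4$) |
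| 10 | $SL_6\supset Sp_4\times SL_2\times\mathbb C^\times$, $6=4_1+2_{-2}$ | $[\pi_2;2][\pi_4;-2]$, $\ [\pi_2;-4][\pi_4;4]$ | $(\pi_1+\pi_5;0)$, $(\pi_1+\pi_3;-2)$, $(\pi_3+\pi_5;2)$ |
| 11 | $Spin_9\supset G_2\times\mathbb C^\times$, $9=7_0+1_2+1_{-2}$ | $[\pi_1;2][\pi_4;-1]^2$, $\ [\pi_1;-2][\pi_4;1]^2$ | $(\pi_2;0)$, $(\pi_3;0)$ |
| 12 | $F_4\supset Spin_8$ | $[\pi_4]$, $\ [\pi_4]'$ | $\pi_3$ |
| 13 | $E_6\supset Spin_9\times\mathbb C^\times$, $27=1_4+1_{-2}+9_{-2}+16_1$ | $[\pi_1;4][\pi_6;-4]$, $\ [\pi_1;-2][\pi_6;2]$ | $(\pi_2;0)$, $(\pi_3;2)$, $(\pi_5;-2)$ |
| 14 | $Spin_{11}\supset Spin_7\times Spin_3$, $11=8+3$ | $[\pi_1+\pi_2+2\pi_5]^2$, $\ [2\pi_1][\pi_2+2\pi_5]^2$, $\ [2\pi_2][\pi_1+2\pi_5]^2$ | $\pi_3$, $\pi_4$ |
| 15 | $Sp_4\supset SL_2$, irreducible | $[6\pi_1+3\pi_2]^2$, $\ [4\pi_1+2\pi_2]^3$, $\ [4\pi_1]^3[3\pi_2]^2$ | |

**Theorem 4.** *For these pairs, $A$ is generated by elements of the listed weights. It is a polynomial ring if two monomials are listed. If three are listed, their sum is the defining relation.*

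### 2.4. Two substitutions

In the next lemma the $\pi_i$ refer to the new factor.

**Lemma 5.** *(I) Suppose $G$ has a factor $SL(E)$. Replace it by $Sp(E\oplus W)$ with $W\neq0$, and multiply $H$ by $Sp(W)$. Then the weight $a$ becomes $\pi_1$, and $A$ gains one free generator of weight $\pi_2$.*

*(II) Suppose $G$ has two factors $SL(F)$, $\dim F=k$, to which $H$ maps by the same homomorphism. Replace them by one factor $SL_n=SL(F\oplus W)$ with $n\ge2k$. Multiply $H$ by $SL(W)\times\mathbb C^\times$, where the torus has weight $n-k$ on $F$ and $-k$ on $W$. For $i<k$, the highest weights of $\Lambda^iF$ in the first factor and of $\Lambda^iF^*$ in the second then become*

$$(\pi_i;\ i(n-k))\qquad\text{and}\qquad(\pi_{n-i};\ -i(n-k)).$$

*The algebra $A$ gains two free generators, whose weights are given by these formulas with $i=k$.*

## 3. A criterion for generation

We use four standard facts.

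**(F1)** The ring $\mathbb C[G/U]$ is factorial, and $H'$ is connected without characters. Hence $A$ is factorial and its primes stay prime in $\mathbb C[G/U]$; see [Av1, Theorem 2]. Factors of homogeneous elements are homogeneous, and only constants have $\lambda=0$. So a nonzero element whose weight is indecomposable in $\Gamma$ is prime.

**(F2)** The fractions $f/g$ with $f,g\in A$ homogeneous of equal weight form the field $\mathcal K=\mathbb C(G/B)^H$, of transcendence degree $c$. Hence $\dim A=\operatorname{rk}\Gamma+c$.

**(F3)** (Panyushev [Pa1].) The generic stabilizer $\mathfrak s$ of $\mathfrak h$ on $\mathfrak g/\mathfrak h$ is reductive. The generic stabilizer of $\mathfrak h$ on $G/B$ is a Borel subalgebra $\mathfrak b_{\mathfrak s}$ of $\mathfrak s$, and $G/H$ has rank $\operatorname{rk}G-\operatorname{rk}\mathfrak s$. Consequently

$$c=\dim G/B-\dim H+\dim\mathfrak b_{\mathfrak s},\qquad\operatorname{rk}\Gamma\le\operatorname{rk}G-\operatorname{rk}\mathfrak s+\operatorname{rk}\mathfrak X(H).$$

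**(F4)** If $G=G_1\times SL_2$, an element of weight $\lambda+ka$ is a binary form of degree $k$ over $\mathbb C[G_1/U_1]$. By (F1) and Gauss's lemma, two non-proportional homogeneous primes of $A$ of positive degree are coprime over the fraction field. Their Jacobian and their resultant are therefore nonzero elements of $A$.

The next proof uses the pencil of $B$-stable divisors, an idea found in [Pa2, Ti, HS, Po].

**Proposition 6.** *Let $c\le1$. Let $f_1,\dots,f_N\in A$ be pairwise non-proportional homogeneous primes of weights $\mu_i$. Let $e\in\{1,2\}$, and let $M_0,\dots,M_e$ be nonconstant monomials in disjoint sets of the $f_i$, all of the same weight $\omega$. Assume:*

1. *The $\mu_i$ span $\mathbb Q\Gamma$, and this space has dimension $N-e$.*
2. *The exponents in $M_0\cdots M_e$ have greatest common divisor 1. For each prime $p$ with $\omega\in p\Lambda$, some $M_j$ is a $p$-th power.*
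3. *If $f_i$ occurs in no $M_j$, then $\omega-\mu_i\notin\Gamma$.*

*Then $\mathcal K=\mathbb C(M_0/M_1)$ and the $f_i$ generate $A$. If $e=1$, they are algebraically independent. If $e=2$, then after rescaling them the defining relation is $M_0+M_1+M_2=0$.*

*Proof.* The element $M_0/M_1\in\mathcal K$ is nonconstant. By Lüroth's theorem, $\mathcal K=\mathbb C(P/Q)$ with $P,Q\in A$ coprime and of equal weight. Let $F_u$, $u\in\mathbb P^1$, be the members of the pencil spanned by $P$ and $Q$. They are pairwise coprime non-units. Ignoring scalar factors, every nonzero element of $\mathcal K$ has the form $\prod F_u^{n_u}$ with $\sum n_u=0$.

Let $X$ be the set of $u$ for which $F_u$ is a monomial in the $f_i$. Comparing numerators and denominators in $M_i/M_j$ shows that each $M_j$ is a product of $d$ members $F_u$ with $u\in X$, where $d$ does not depend on $j$. Thus $|X|\ge e+1$. On the other hand, the $F_u$ with $u\in X$ give $|X|-1$ independent linear relations among the $\mu_i$, so $|X|\le e+1$ by (1). Hence $M_j=F_{u_j}^d$, and $d=1$ by (2). This proves $\mathcal K=\mathbb C(M_0/M_1)$.

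Let $g$ be a homogeneous prime not proportional to any $f_i$. By (1), for some $m>0$ we have

$$g^m=\prod_i f_i^{b_i}\prod_{u\notin X}F_u^{n_u},\qquad b_i,n_u\in\mathbb Z.$$

No $f_i$ divides an $F_u$ with $u\notin X$. This follows from coprimality if $f_i$ occurs in some $M_j$, and from (3) otherwise. Therefore $F_u=g^l$ for some $u\notin X$ and $l\ge1$.

If a prime $p$ divides $l$, then $\omega\in p\Lambda$, so some $M_j$ equals $h^p$. Since $\Lambda$ is torsion free, $g^{l/p}/h\in\mathcal K$. Then the generator $F_u/F_{u_j}$ of $\mathcal K$ is a $p$-th power in $\mathcal K$, which is impossible. So $g=F_u$ is a linear combination of $M_0$ and $M_1$. Thus $\mathbb C[f_1,\dots,f_N]$ contains all homogeneous primes and equals $A$.

By (F2), $\dim A=N-e+1$. This settles $e=1$. For $e=2$, the three distinct members $M_j$ of the pencil satisfy a linear relation with nonzero coefficients. This trinomial is irreducible, by Eisenstein's criterion applied to a prime factor of the squarefree binomial formed by two of its terms. It therefore generates the ideal of relations, which is prime of height one. ∎

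In all our applications, (3) holds because $\omega-\mu_i$ is not dominant. Condition (2) is automatic when some fundamental weight has coefficient 1 in $\omega$.

## 4. Stars and substitutions

For a block, let $Q$ be the diagonal subgroup $Sp(W)$ or $SL(W)$, and put $R=\mathbb C[G/U]^Q$. This is a branching algebra studied by Yacobi [Ya] and Kim–Yacobi [KY]. We include a short proof of its presentation.

**Lemma 7.** *As an algebra with $SL(E)$-action, $R=\mathbb C[v_i,s_i,t_i]/(\det(v_i,v_{i+1})-s_it_i)$. Here the two components of each $v_i$ span a copy of $E$, and the $s_i,t_i$ are invariant.*

*Proof.* Let $G_1$ be the first factor of $G$. By the transfer principle, $R$ is the algebra of invariants of a maximal unipotent subgroup of $Q$ in $\mathbb C[G_1/U_1]$. It is graded by pairs of partitions $(\lambda,\mu)$ with at most $k$ and $k-1$ parts. For $\mathsf L_k$ we view $\mu$ as a weight of $GL(W)$. This grading is equivalent to ours, since $\chi=(k-1)|\lambda|-(k+1)|\mu|$.

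In both types, the classical branching rules [GW, Ch. 8] say that $\dim R_{\lambda,\mu}$ is the number of integer sequences $\nu_1,\dots,\nu_k$ with

$$\max(\lambda_{i+1},\mu_i)\le\nu_i\le\min(\lambda_i,\mu_{i-1}),$$

where $\mu_0=\infty$ and $\lambda_{k+1}=\mu_k=0$. Let $r_i$ be the upper bound minus the lower bound. The dimension is $\prod(r_i+1)$ if all $r_i\ge0$, and is zero otherwise.

Realize $\mathbb C[G_1/U_1]$ as the algebra generated by the coordinates of $u_1\wedge\dots\wedge u_i$, $i\le k$. Here the $u_j\in(E\oplus W)^*$ are independent, and pairwise orthogonal in the symplectic case. Choose $w_1,\dots,w_{k-1}\in W$ such that each $w_1\wedge\dots\wedge w_i$ is a highest weight vector. For a basis $e_1,e_2$ of $E$, define elements of $R$ by

$$v_i=(w_1\wedge\dots\wedge w_{i-1}\wedge e_j)_{j=1,2},\qquad s_i=w_1\wedge\dots\wedge w_i,\qquad t_i=w_1\wedge\dots\wedge w_{i-1}\wedge e_1\wedge e_2.$$

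Their degrees are $(1^i,1^{i-1})$, $(1^i,1^i)$ and $(1^{i+1},1^{i-1})$, which gives the weights in §2.1.

Take $u_j(w_l)=\delta_{jl}$, and let $x_j=u_j|_E$ be arbitrary nonzero covectors. In the symplectic case, the values of the $u_j$ on a Lagrangian complement to $\langle w_l\rangle$ can be chosen to make the $u_j$ orthogonal. At this point $v_i=x_i$, $s_i=1$ and $t_i=\det(x_i,x_{i+1})$. So $s_i,t_i\ne0$, and the components of the $v_i$ are algebraically independent.

Suppose all $r_i\ge0$. The monomials of degree $(\lambda,\mu)$ divisible by no $s_it_i$ are the products of

$$\prod_i s_i^{\max(\mu_i-\lambda_{i+1},\,0)}\;t_i^{\max(\lambda_{i+1}-\mu_i,\,0)}$$

with a monomial of degree $r_i$ in each $v_i$. There are $\prod(r_i+1)$ of them and they are independent, so they form a basis of $R_{\lambda,\mu}$.

In particular, the invariant $s_it_i$ is bilinear in $v_i,v_{i+1}$. Evaluation at the points above gives $s_it_i=\det(v_i,v_{i+1})$. These relations reduce every monomial to a combination of basis monomials, so they are defining. ∎

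*Proof of Theorem 1.* The algebra $A$ consists of the $SL(E)$-invariants in the tensor product of the block algebras. The relations of Lemma 7 are invariant. The presentation therefore follows from the Reynolds operator and the first and second fundamental theorems for $SL_2$.

The fraction field of the tensor product is $\mathbb C(v,s)$, and the weights of the $v_i$ and $s_i$ are linearly independent. So $\mathcal K=\mathbb C((\mathbb P^1)^r)^{SL_2}$, which gives the complexity. For $r=4$, this field is generated by the cross-ratio $p_{12}p_{34}/p_{13}p_{24}$. ∎

*Proof of Lemma 5.* (I) The part $\mu=0$ of Lemma 7 gives $\mathbb C[Sp(E\oplus W)/U]^{Sp(W)}=\mathbb C[v_1,t_1]$, and $\mathbb C[v_1]=\mathbb C[SL(E)/U]$. Tensor with the algebras of the other factors and take $H'$-invariants.

(II) Realize $\mathbb C[SL_n/U]$ by the minors on the top rows of $g\in SL_n$, with $F$ corresponding to the first $k$ coordinates. Let $X$ be the upper left $k\times k$ corner of $g$, and let $Y$ be the upper right $k\times k$ corner of $g^{-1}$. Since $n\ge2k$, block upper triangular matrices show that the entries of $X$ and $Y$ are algebraically independent.

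The minors on the top rows of $X$ and on the last columns of $Y$ thus generate a subalgebra

$$\Big(\bigoplus_\alpha S_\alpha F\Big)\otimes\Big(\bigoplus_\beta S_\beta F^*\Big)\subset\mathbb C[SL_n/U]^{SL(W)},$$

where $S_\alpha,S_\beta$ are Schur functors.

A homogeneous component of the right side is the space of $GL(W)$-invariants in a simple $GL_n$-module $V_\lambda$. Its dimension is the number of Gelfand–Tsetlin patterns from $\lambda$ down to the zero weight of $GL_{n-k}$. Such a pattern forces $\lambda=(\alpha_1,\dots,\alpha_k,0,\dots,0,-\beta_k,\dots,-\beta_1)$, and it splits into independent patterns for $\alpha$ and $\beta$. So the inclusion is an equality.

Each tensor factor is $\mathbb C[SL(F)/U]$ with one free variable, $\det X$ or $\det Y$, adjoined. Conclude as in (I). ∎

The new weights in Lemma 5 are linearly independent, so neither substitution changes $\mathcal K$.

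## 5. Proof of Theorem 2 and Corollary 3

The elements of degree zero in $E$ form the polynomial ring $A(G_1,K)$. By the Cartan–Helgason theorem (see the table in [Kr]), its generators are the $q_i$ and those in the last column of Table 1. We also have $A_{\lambda+2a}\cong\operatorname{Hom}_{\mathfrak k}(\mathfrak l,V_\lambda)$.

**Existence of $x$ and $y$.** In row 1 we have $V_\eta\cong\mathfrak l$, and in the other rows $V_\eta=\mathfrak g_1\supset\mathfrak l$. This gives $y$. In rows 1–4, $V_\xi$ is the standard module, which contains a copy of $\mathfrak l$.

In rows 5–12 we have $\Lambda^2\mathfrak g_1=\mathfrak g_1\oplus V_\xi$ and $\mathfrak g_1=\mathfrak k\oplus(E\otimes Y)$, with $Y$ a symplectic $\mathfrak k'$-module. Both $\Lambda^2\mathfrak l$ and $\Lambda^2(E\otimes Y)$ contain $\mathfrak l$, whereas $\mathfrak g_1$ contains it once. So $V_\xi$ contains $\mathfrak l$, which gives $x$.

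**Primality.** We claim that every nonzero element of weight $\nu+2a$, with $\nu\in\{\xi,\eta,\xi+\eta\}$, is prime.

Suppose it has a prime factor of degree zero, of weight $\gamma$. Then $\nu-\gamma$ is dominant. This is possible only in rows 5 and 6, with $\nu-\gamma=\pi_1$ or $\pi_1+\pi_2$. Then $V=V_{\pi_1}$ or $V\otimes\mathfrak g_1$ contains $\mathfrak l$. We exclude this in each row.

- In row 5, naming $\mathfrak k'$-modules by dimension, $V=3+2\otimes E$ and $\mathfrak g_1=3+1\otimes S^2E+4\otimes E$. So $V^{\mathfrak k'}=0$ and $\dim(V\otimes\mathfrak g_1)^{\mathfrak k'}=1$.
- In row 6, $V=\mathbb C^3\oplus\mathbb C^4$ and $V\otimes\mathfrak g_1\subset V^{\otimes3}$. A tensor summand of $V$ or $V^{\otimes3}$ with nonzero $\mathfrak{so}_3$-invariants has an odd number of factors $\mathbb C^4$, or none. It therefore contains no three-dimensional simple $\mathfrak l$-module.

Suppose instead that the element is a product of two primes of degree one. If they are proportional, then $\nu$ is divisible by 2. If not, their Jacobian shows that $\nu\in\Gamma(G_1,K)$, by (F4). In either case all coefficients of $\nu$ are even, which is false. This proves the claim.

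By (F4), the Jacobian $z$ of $x$ and $y$ is nonzero. It has weight $\xi+\eta+2a$, so it is also prime.

**Applying the criterion.** Since $K$ has an open orbit on $G_1/B_1$ and $G/B=G_1/B_1\times\mathbb P^1$, we have $c\le1$. The coprime monomials $z^2$, $q^\xi y^2$, $q^\eta x^2$ have the same weight $\omega=2(\xi+\eta+2a)$, so $c=1$.

Put $r_0=\operatorname{rk}\Gamma(G_1,K)$. Generic $K$-orbits in $G_1/U_1$ have codimension $r_0$, so generic $H$-orbits in $G_1/U_1\times E$ have codimension at most $r_0+2$. Thus $\dim A\le r_0+2$, and $\operatorname{rk}\Gamma\le r_0+1$ by (F2). Our $r_0+3$ weights span a space of dimension $r_0+1$. This gives condition (1) of Proposition 6.

The only prime dividing $\omega$ is 2, the first monomial is a square, and the exponents in $q^\eta$ equal 1. This gives (2). Condition (3) is visible in Table 1. Theorem 2 follows. ∎

*Proof of Corollary 3.* A basis of $A$ consists of the products $f\,(q^\xi)^i(q^\eta)^jx^by^{b'}z^\epsilon$. Here $\epsilon\in\{0,1\}$, and $f$ is a monomial of $A(G_1,K)$ divisible by neither $q^\xi$ nor $q^\eta$. This gives the first assertion.

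The weights $\xi,\eta$ have disjoint supports, and each has an odd coefficient. So the $G_1$-weight $\lambda$ of such a product determines $f$ and forces $2i+b+\epsilon=m$ and $2j+b'+\epsilon=m'$. Its degree in $E$ is $2(b+b'+\epsilon)$. Hence the $\mathfrak l$-module $V_\lambda^{K'}$ depends only on $(m,m')$ and not on the row. Row 1 identifies it. ∎

## 6. Proof of Theorem 4

All these pairs have $c=1$ by [Pa2, AC]. We apply Proposition 6. Conditions (2) and (3) hold by inspection, and the listed weights span a space of dimension $N-e$. Outside rows 8, 9, 12 and 13, this space is all of $\mathbb Q\Lambda$. It remains to construct primes of the listed weights and to bound $\operatorname{rk}\Gamma$ in those rows.

In rows 3, 4, 6, 7 and 8, every nonzero element of $\Gamma$ has a nonzero component on the first factor of $G$. So in these rows a weight whose first component is fundamental is indecomposable.

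**Rows 1–4 and 6.** In rows 1 and 2, take the weight vectors of the fundamental modules. In row 3, use $V_{\pi_1}$ and $V_{\pi_2}=1_0+2_1+2_{-1}$. In row 4, use $V_{\pi_1}$, $V_{\pi_2}=3_0+1_2+1_{-2}$, and the centre of $\mathfrak h$ in $V_{2\pi_1}=\mathfrak{sp}_4$. The last weight is indecomposable because $V_{\pi_1}^{H'}=0$. In row 6, use $V_{\pi_1}=1+3+3^*$ and $V_{\pi_2}=8+3+3^*$.

**Row 5.** The generators are the six pairings and the two determinants. Their weights are indecomposable because no fundamental weight lies in $\Gamma$.

**Row 7.** Under $G_2$ we have $V_{\pi_1}=7$, $V_{\pi_2}=7+14$ and $V_{\pi_3}=1+7$. Hence

$$V_{\pi_1+\pi_3}=7\otimes8-8=7+14+27,\qquad V_{\pi_1+\pi_2}=7\otimes21-35-7=14+27+64.$$

So all listed weights lie in $\Gamma$. The only element of $\Gamma$ with first component $\pi_1$ is $\pi_1+\varphi_1$. Therefore the weights $\pi_1+\pi_j+\varphi_2$ are indecomposable.

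**Rows 8 and 9.** Write $V=\mathbb C^{2n}=E_1\oplus E_2\oplus W$, where the second factor of $G$ acts on a copy of $E_1$. The module $\Lambda^2V$ has three independent invariants, so $V_{\pi_2}$ has two. For $n\ge4$, the module $\Lambda^4V=V_{\pi_4}\oplus\Lambda^2V$ has four, so $V_{\pi_4}$ has one.

The module $E_1$ occurs once in $V$ and twice in $\Lambda^3V=V_{\pi_3}\oplus V$. This gives $[\pi_1+a]$ and $[\pi_3+a]$. Their Jacobian has weight $\pi_1+\pi_3$, which is indecomposable since $\pi_1\notin\Gamma$.

Applying the symplectic branching rule twice shows that $V_\lambda^{Sp(W)}=0$ if $\lambda$ has more than four parts. This is the required rank bound for row 8. The algebra of row 9 is the part of degree zero in $a$.

**Row 10.** The invariant bivectors of $\mathbb C^4$ and $\mathbb C^2$ give $[\pi_2;2]$ and $[\pi_2;-4]$. Their wedge product in $\Lambda^2(\Lambda^2\mathbb C^6)=V_{\pi_1+\pi_3}$ gives $[\pi_1+\pi_3;-2]$. Duality gives three more generators, and the centre of $\mathfrak h$ gives $[\pi_1+\pi_5;0]$. All weights are indecomposable because $V_{\pi_1}^{H'}=V_{\pi_5}^{H'}=0$.

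**Row 11.** Use $V_{\pi_1}$, $V_{\pi_4}=(1+7)_1+(1+7)_{-1}$, the centre of $\mathfrak h$ in $V_{\pi_2}$, and the $G_2$-invariant 3-form in $V_{\pi_3}$.

**Row 12.** The module $V_{\pi_4}=1+1+8+8'+8''$ has two invariants. Their wedge product lies in $\Lambda^2V_{\pi_4}=\mathfrak g\oplus V_{\pi_3}$. Since $\mathfrak g^H=0$, it gives $[\pi_3]$. By (F3), $\dim\mathfrak b_{\mathfrak s}=1-24+28=5$. So $\operatorname{rk}\mathfrak s\ge2$ and $\operatorname{rk}\Gamma\le2$.

**Row 13.** Use the two semi-invariants of $V_{\pi_1}$, their wedge product in $\Lambda^2V_{\pi_1}=V_{\pi_3}$, the duals of these three, and the centre of $\mathfrak h$ in $V_{\pi_2}$. By (F3), $\dim\mathfrak b_{\mathfrak s}=1-36+37=2$. So $\operatorname{rk}\mathfrak s\ge1$ and $\operatorname{rk}\Gamma\le6$.

**Row 14.** The invariants of $Spin_7$ in $\Lambda^\bullet\mathbb C^8$ have degrees $0,4,8$. So $\Lambda^j\mathbb C^{11}$ has invariants for $j=3,4$, but not for $j=1,2,5$. Thus $\pi_3,\pi_4\in\Gamma$ and $\pi_1,\pi_2,2\pi_5\notin\Gamma$. The centre of $G$ lies in $H$, so $\pi_5$ has an even coefficient in every element of $\Gamma$. It follows that no listed weight is a sum of two nonzero elements of $\Gamma$.

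Row 3 of Table 1 with $n=11$ provides $[2\pi_1]$, $[2\pi_2]$ and the prime quadratic forms $x,y,z$. The group $Spin_7$ fixes a half-spinor of $Spin_8$, so $V_{\pi_5}$ contains $E$. This gives a prime linear form of weight $\pi_5+a$. Its resultants with $x,y,z$ are nonzero by (F4), and they have the three remaining weights.

**Row 15.** View $\mathbb C^4$ as the space of binary cubics in $X,Y$. Elements of $A$ are invariant polynomials in a cubic $f$ and in $f\wedge u$, where $u\in f^\perp$. The coefficients of $\pi_1$ and $\pi_2$ are the respective degrees. Identify $f\wedge u$ with the quartic $g=\operatorname{Jac}(f,u)$.

The invariants of degree zero in $g$ are the polynomials in the discriminant $D$ of $f$, of weight $4\pi_1$. A quartic has no linear invariant, and its only quadratic invariant is the $Sp_4$-invariant form. So $\pi_2,2\pi_2\notin\Gamma$. Let $J$ be the cubic invariant of $g$. With $h=\operatorname{Hess}f$ and the invariant pairings of binary forms, put

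$$P=\langle h^2,\operatorname{Hess}g\rangle,\qquad Z=\langle h^3,\operatorname{Jac}(g,\operatorname{Hess}g)\rangle .$$

These have weights $4\pi_1+2\pi_2$ and $6\pi_1+3\pi_2$.

An invariant of given weight is determined by its values at $f=X^3+Y^3$, $u=sX^2Y+tXY^2$. There, up to nonzero constants, $h=XY$ and

$$g=sX^4+2tX^3Y-2sXY^3-tY^4,$$
$$\operatorname{Hess}g=t^2X^4+4s^2X^3Y+6stX^2Y^2+4t^2XY^3+s^2Y^4.$$

After rescaling, $D=1$, $J=s^3-t^3$, $P=st$ and $Z=s^3+t^3$ on this slice. Hence $Z^2=D^3J^2+4P^3$.

The elements $D$ and $J$ have indecomposable weights. The stabilizer of the line $\mathbb Cf$ acts on $(s:t)$ through the symmetric group $S_3$, and the zeros of each of $P$ and $Z$ form one reduced orbit. So a proper factorization of $P$ or $Z$ has a factor of degree zero in $g$, which is divisible by $D$. But $D\nmid P$ because $2\pi_2\notin\Gamma$, and then $D\nmid Z$ by the relation. Thus all four elements are prime. ∎

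## 7. Proof of the Main Theorem

Call $(G,H)$ *full* if $H$ contains a maximal torus of the centralizer of $H'$. Enlarging the centre of $H$ gives a full pair $(G,\widetilde H)$ with the same algebra $A$ and no larger complexity. The grading for $H$ is obtained by restricting characters.

A decomposition of $(G,H')$ into indecomposable direct factors also decomposes $(G,\widetilde H)$. The algebras of the factors multiply tensorially and their complexities add, so at most one factor is non-spherical. To prove (a) and (b), it therefore suffices to prove the following.

**Claim.** *Let $(G,H)$ be full, with $c=1$ and $(G,H')$ indecomposable. Up to an automorphism of $G$, the pair arises by substitutions from a star of size 4 or from a pair in Table 1 or 2.*

**Simple $G$.** The full pairs in Panyushev's list ([Pa2], reproduced as [AC, Table 2]) are rows 9–15 of our Table 2 and $(SL_n,SL_{n-2}\times(\mathbb C^\times)^2)$. The latter is row 1 for $n=3$, and arises from row 2 by substitution (II) for $n\ge4$.

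For non-simple $G$, call a simple ideal of $\mathfrak h$ *coupled* if it projects nontrivially to at least two simple factors of $\mathfrak g$.

**Some coupled ideal is not $\mathfrak{sl}_2$.** These pairs are items 23–30 of [AC, Table 4]. The full ones are rows 5–7 of our Table 2 and the following:

- $Sp_8\times Sp_6\supset SL_2\times Sp_6$, which is $\mathsf P_4$.
- $Sp_{2m}\times Sp_6\times Sp_4\supset Sp_{2m-2}\times SL_2\times Sp_4$, which is the star $\mathsf P_3+\mathsf P_1$, followed by (I) if $m>1$.
- $SL_n\times SL_3\supset SL_{n-3}\times SL_3\times\mathbb C^\times$ with $n\ge5$. This is $\mathsf L_4$ for $n=5$, and arises from row 5 by (II) for $n\ge6$.

**All coupled ideals are $\mathfrak{sl}_2$.** Rows 6–8 of Table 1 do not appear in the list of "1-valent components" in [AC, §4]. We therefore derive this case afresh, using the method of [AC, Remark 1].

Let $H_i$ be the projection of $H$ to the simple factor $G_i$. Each pair $(G_i,H_i)$ is full and has complexity $c_i\le1$. The algebra $\mathfrak h$ arises from $\bigoplus\mathfrak h_i$ by *couplings*, each of which replaces two $\mathfrak{sl}_2$-ideals by their diagonal.

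By (F3), the image in an $\mathfrak{sl}_2$-ideal of the generic stabilizer on the flag variety is a Borel subalgebra, a Cartan subalgebra or zero. Put $d=1,2,3$ respectively. Suppose two separate pairs are coupled along such ideals. The new orbits inside a generic old orbit correspond to double cosets of the two images in $PGL_2$. Generic conjugates of the two images have finite intersection unless both are Borel subgroups. Hence the coupled pair has

$$c=c'+c''+\max(0,d'+d''-3),\qquad d=\min(3,d'+d'').\tag{$*$}$$

For the pairs $(G_i,H_i)$ the values of $d$ are as follows:

- $d=1$ for $(Sp_{2m},Sp_{2m-2}\times SL_2)$, $m\ge1$;
- $d=2$ for $(SL_n,S(GL_{n-2}\times GL_2))$, $n\ge3$, and for row 9 of Table 2;
- $d=3$ otherwise.

For $c_i=0$, this follows from $(*)$ by coupling with one or two copies of $SL_2$ and consulting the classification of spherical pairs [Br, Mi], reproduced in [Av1, Table 1]. For row 9, see [AC, §4, Step 2]. The other full simple pairs with $c_i=1$ and an $\mathfrak{sl}_2$-ideal have $\dim H_i=\dim G_i/B_i-1$, so their generic stabilizer is finite.

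Consider a pair in this list with $d\le2$ and two $\mathfrak{sl}_2$-ideals $\mathfrak{sl}(E_1)$ and $\mathfrak{sl}(E_2)$. Then $\mathfrak g_i/\mathfrak h_i$ contains $\operatorname{Hom}(E_1,E_2)$, so $\mathfrak s$ maps into a diagonal of these two ideals. Thus, in all cases, the image of the generic stabilizer in the sum of all $\mathfrak{sl}_2$-ideals projects injectively to each of them. This property passes to every connected configuration of couplings. In particular, $d$ is the same for all its $\mathfrak{sl}_2$-ideals.

First perform couplings along a spanning tree. By $(*)$, the result has $d\ge2$ and complexity

$$\sum c_i+\max\Big(0,\sum d_i-3\Big).$$

A further coupling passes to a subgroup of codimension 3, and the generic stabilizer acts on the quotient through a group of dimension $3-d$. It would raise the complexity by at least $d\ge2$. So there is no further coupling, and three possibilities remain.

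1. One $c_i$ equals 1 and $\sum d_i\le3$. This is row 8 of Table 2, up to (I).
2. All $c_i$ vanish and the $d_i$ are $(3,1)$. By Krämer's list [Kr], the factor with $d=3$ is a symmetric pair of Table 1, or $Sp_4\supset SL_2\times\mathbb C^\times$, or $Sp_4\supset GL_2$. Up to (I), we get Table 1 and rows 3 and 4 of Table 2.
3. All $c_i$ vanish and the $d_i$ are $(2,2)$, $(2,1,1)$ or $(1,1,1,1)$. Only $Sp_4$ and $SL_4$ can carry two coupled ideals. Let $\mathsf L$ denote either $\mathsf L_2$ or the result of applying (II) to $2\mathsf P_1$. Up to (I), the possible trees are
$$\mathsf L+\mathsf L,\quad\mathsf L+2\mathsf P_1,\quad\mathsf L+\mathsf P_2,\quad\mathsf L_3+\mathsf P_1,\quad4\mathsf P_1,\quad\mathsf P_2+2\mathsf P_1,\quad2\mathsf P_2 .$$
All of them arise from stars of size 4.

This proves the Claim, and hence (a) and (b).

**Multiplicities.** Let $c(G/H)=1$. We first check that $\mathcal K=\mathbb C(M_0/M_1)$. This is clear in the polynomial case. In the hypersurface case, it holds for $\widetilde H$ by Proposition 6 and §4. The map $\mathbb Z\Gamma(G,\widetilde H)\to\mathbb Z\Gamma(G,H)$ is then a surjection of lattices of the same rank $\dim A-1$. It is therefore an isomorphism, and the two gradings coincide.

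The $f_i$ form a minimal homogeneous generating set, so they are prime. Let $u_j\in\mathbb P^1$ correspond to $M_j$ in the pencil spanned by $M_0$ and $M_1$. Every other member of the pencil is a non-unit coprime to all the $f_i$.

For $\mu=\sum n_i\mu_i$, every element of $A_\mu$ has the form $\phi\prod f_i^{n_i}$ with $\phi\in\mathcal K=\mathbb C(\mathbb P^1)$. For $\phi\neq0$, this product lies in $A$ exactly when:

- $n_i\ge0$ for all $i\notin\bigcup I_j$;
- $\phi$ has no poles outside the points $u_j$;
- $l_i\operatorname{ord}_{u_j}\phi+n_i\ge0$ for all $j$ and all $i\in I_j$.

When the first condition holds, $A_\mu$ is therefore the space of sections of a line bundle on $\mathbb P^1$ of degree $\sum_j\min_{i\in I_j}\lfloor n_i/l_i\rfloor$. This proves (c). ∎
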